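\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newcommand{\LT}{\ensuremath{\mathcal L_T}}
\newcommand{\ELTso}{\ensuremath{\exists\mathcal L_T^{\mathrm{so}}}}
\newcommand{\MSOo}{\ensuremath{\mathrm{MSO}_o}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\semo}[1]{\llbracket #1\rrbracket_o}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Least}{\mathrm{Least}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}}

\title{Synthesis of Word Transductions from Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \LT{} of Dartois, Filiot and Lhote specifies relations between
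input and output words in which each output position has an origin in the
input. Their main theorem states that every such specification is
effectively realised by a regular function, with the specified origins.

We give a short proof of this theorem. Among the shortest outputs allowed
for an input, take one that minimises the distance travelled from each origin
to the next. Exchanging two adjacent factors of the output shows that this
walk visits each input position a bounded number of times. The walk can
therefore be written on the input over a finite alphabet, and selected in
monadic second-order logic. The proof needs no normal form, no profile
abstraction and no topological sorting. It also covers the extensions of
\LT{} in the original paper, counting quantifiers, and ranked trees as inputs.
\end{abstract}

\section{Introduction}

Regular functions play the part for word transductions that regular languages
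play for sets of words. They have a machine description, by deterministic
two-way transducers, and a logical one, by transducers defined in monadic
second-order logic (MSO)~\cite{EH01}. Both descriptions attach to each output
position an \emph{origin}, the input position that produced it~\cite{Boj14}.
An input word, an output word and an origin mapping together form an
\emph{origin graph}, or o-graph~\cite{BDGP17}. A sentence about o-graphs is
thus a specification of a transduction.

\paragraph{The synthesis problem}
A specification may allow many outputs for one input. \emph{Regular
synthesis} asks for a regular function that returns an allowed output whenever
there is one. Dartois, Filiot and Lhote~\cite{DFL18} showed that the existence
of such a function is undecidable for MSO specifications. They also isolated a
fragment, \LT, for which the function always exists and can be computed. This
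fragment is two-variable first-order logic with the output labels, the output
order, the origin function, and all binary MSO predicates of the input.

The difficulty is that a model of an \LT-sentence may order its output
arbitrarily. For example, \LT{} can say that the output is a permutation of
the input. A head that visits the origins in output order may then pass over
one input position arbitrarily often, which a terminating deterministic
transducer cannot do.

\paragraph{Contribution: minimal models}
We show that the difficulty disappears when the head is made to travel as
little as possible. Cut the input in two, and split the output into blocks
that come alternately from the two sides. If there are many blocks, then two
adjacent ones can be exchanged without affecting the specification, and the
exchange shortens the walk (Fig.~\ref{fig:swap}). A shortest walk therefore
crosses each cut a bounded number of times. From there, synthesis is a
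standard encoding.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,blk/.style={draw,inner sep=2.5pt}]
\draw[dashed] (0,0.4) -- (0,-3.1);
\node[blk] (a1) at (-1.1,0) {$B_1$};
\node[blk] (a2) at (1.1,-0.9) {$B_2$};
\node[blk] (a3) at (-1.1,-1.8) {$B_3$};
\node[blk] (a4) at (1.1,-2.7) {$B_4$};
\draw[->] (a1) -- (a2); \draw[->] (a2) -- (a3); \draw[->] (a3) -- (a4);
\node at (3,-1.35) {$\Longrightarrow$};
\draw[dashed] (6,0.4) -- (6,-3.1);
\node[blk] (b1) at (4.9,0) {$B_1$};
\node[blk] (b3) at (4.9,-0.9) {$B_3$};
\node[blk] (b2) at (7.1,-1.8) {$B_2$};
\node[blk] (b4) at (7.1,-2.7) {$B_4$};
\draw[->] (b1) -- (b3); \draw[->] (b3) -- (b2); \draw[->] (b2) -- (b4);
\end{tikzpicture}
\caption{Exchanging two output blocks. The dashed line is a cut of the input,
and the output is read downwards.}\label{fig:swap}
\end{figure}

\paragraph{Results}
We prove the following.
\begin{itemize}
\item In all minimal models of an \LT-sentence, the number of output positions
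with a given origin and the number of crossings of a given cut have a
computable bound (Proposition~\ref{prop:bounded}). This is the new step.
\item The synthesis theorem of~\cite{DFL18} follows in full, including
effectiveness and preservation of origins (Theorem~\ref{thm:synth}).
\item The argument extends to \ELTso, the largest logic for which synthesis is
proved in~\cite{DFL18}. It also extends to counting quantifiers and to tree
inputs, which are not treated there (Section~\ref{sec:ext}).
\end{itemize}

\paragraph{Related Work}
The only earlier proof of the synthesis theorem that we know is the profile
construction of~\cite{DFL18}, with which we compare ours at the end of
Section~\ref{sec:proofs}. That construction builds on the work of Schwentick
and Zeume on two-variable logic with two orders~\cite{SZ12}. We take one idea
from these papers: among positions that look alike from across a cut, the first
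and the last suffice as witnesses. Toru\'nczyk and Zeume~\cite{TZ22} store such
extrema in registers to decide two-variable logic with a linear order, a tree
order and MSO predicates of the tree. Zeume and Harwath~\cite{ZH16}, and
recently Bednarczyk, Kojelis and Szyma\'nski~\cite{BKS26}, cut and paste
ordered models of two-variable sentences. The results
of~\cite{SZ12,TZ22,ZH16,BKS26} concern satisfiability and related decision
problems, rather than the construction of transducers.

The two quantities we bound come from Boja\'nczyk, Daviaud, Guillon and
Penelle~\cite{BDGP17}, who use bounded origin, bounded crossing and
MSO-definability to characterise the o-graphs of streaming string transducers.
Our last step (Proposition~\ref{prop:select}) is a variant of their result, and
we claim no novelty for it. We prove it directly, using the classical encoding
of finite-visit computations on the input (see~\cite{EH01}) and the classical
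choice of a lexicographically least encoding. Finally, the move in
Fig.~\ref{fig:swap} is a three-edge exchange of the kind used to shorten
travelling salesman tours~\cite{Lin65}.

\section{Transductions with origin and their logics}\label{sec:defs}

The definitions are those of~\cite{DFL18}.

\paragraph{Words and o-graphs}
Let $\Sigma$ and $\Gamma$ be disjoint finite alphabets. An \emph{o-graph}
consists of an input word $u\in\Sigma^+$, with positions $1,\dots,|u|$, and an
\emph{output}, which is a sequence $b_1\cdots b_m$ of $m\ge0$ distinct further
elements called output positions. Each $b_i$ has a label in $\Gamma$ and an
origin $o(b_i)\in\{1,\dots,|u|\}$. When we move an output position within the
sequence, it keeps its label and origin.

As a logical structure, an o-graph has the input and output positions as its
elements. It carries the labels, the input order, the output order $\le_\out$
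and the function $o$, extended by $o(p)=p$ on input positions. We write \MSOo{}
for MSO over these structures. For a sentence $\phi$, the set of its models is
$\semo\phi$, and the set of their input words is $\dom(\phi)$.

\paragraph{The logic \LT}
Formulas of \LT{} use only the variables $x$ and $y$, which range over all
elements and may be requantified. They are built with $\neg$, $\wedge$ and
$\exists$ from the atoms
\[
\gamma(t),\qquad t\le_\out t',\qquad t=t',\qquad
\{\alpha\}(t_1,\dots,t_n)\quad(n\le 2).
\]
Here $\gamma\in\Gamma$, and $\alpha$ is an MSO formula over $\Sigma$-words with
$n$ free first-order variables. Since $o\circ o=o$, we may assume that the
terms are among $x,y,o(x),o(y)$. The predicates $\gamma$ and $\le_\out$ hold
only of output positions. The predicate $\{\alpha\}$ holds exactly of the
tuples of input positions that satisfy $\alpha$ in $u$. Thus \LT{} is a
fragment of \MSOo.

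\paragraph{MSO on words}
We use the B\"uchi--Elgot--Trakhtenbrot theorem (see~\cite{Tho97}): the words
satisfying an MSO formula, with the values of its free variables marked on
them, form an effectively regular language. Taking the transition monoid of a
product automaton gives the following form.
\begin{itemize}
\item[(B)] Given a finite set $A$ of MSO formulas $\alpha(x,y)$ over
$\Sigma$-words, one can compute a finite monoid $M$ and a morphism
$h\colon(\Sigma\times2^{\{x,y\}})^*\to M$ such that, for each $\alpha\in A$,
whether $u\models\alpha(q,r)$ depends only on the image under $h$ of the word
$u$ with $q$ marked $x$ and $r$ marked $y$.
\end{itemize}

\paragraph{Regular functions}
An \emph{MSO-transducer} $T$ is given by a number $K$ and by MSO formulas over
the input word. A sentence defines its domain $\dom(T)$. For each $i\le K$,
formulas with one free variable say whether the copy $(p,i)$ of an input
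position $p$ is an output position, and with which label. For all $i,j\le K$, a
formula with two free variables says whether $(p,i)\le_\out(q,j)$. On the
domain, these formulas must define a word. The origin of $(p,i)$ is $p$, so $T$
has one o-graph for each input in its domain. We write $\semo T$ for the set of
these o-graphs.

The functions so defined are the \emph{regular functions}. Every MSO-transducer
can be effectively converted into an equivalent deterministic two-way
transducer~\cite{EH01}, with the same origins~\cite{Boj14}. As in~\cite{DFL18},
our proof constructs an MSO-transducer.

\section{Minimal models, satisfiability and synthesis}\label{sec:results}

\subsection{Minimal and bounded models}

The \emph{steps} of an output $b_1\cdots b_m$ are the pairs $(b_i,b_{i+1})$.
The \emph{cost} of a step $(b,b')$ is $|o(b)-o(b')|$, and the \emph{travel} of
the output is the total cost of its steps. A model of $\phi$ is \emph{minimal}
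if its pair (output length, travel) is lexicographically least among the models
of $\phi$ with the same input. Every word in $\dom(\phi)$ is the input of a
minimal model.

For $1\le p<|u|$, the \emph{cut} after $p$ divides the input into the two
\emph{sides} $\{1,\dots,p\}$ and $\{p+1,\dots,|u|\}$. The side of an output
position is that of its origin. A step \emph{crosses} the cut if its two
positions are on different sides. An o-graph is \emph{$k$-bounded} if each
input position is the origin of at most $k$ output positions, and each cut is
crossed by at most $k$ steps.

The next two propositions are proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:bounded}
From an \LT-sentence $\phi$ one can compute a number $k$ such that every
minimal model of $\phi$ is $k$-bounded.
\end{proposition}

\begin{proposition}\label{prop:select}
From an \MSOo-sentence $\phi$ and a number $k$ one can compute an
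MSO-transducer $T$ such that $\semo T\subseteq\semo\phi$ and $\dom(T)$ contains
the input of every $k$-bounded model of $\phi$.
\end{proposition}

\subsection{The synthesis theorem and its consequences}

\begin{theorem}[Regular synthesis of \LT~\cite{DFL18}]\label{thm:synth}
From an \LT-sentence $\phi$ one can compute an MSO-transducer $T$ with
$\dom(T)=\dom(\phi)$ and $\semo T\subseteq\semo\phi$.
\end{theorem}

\begin{proof}
Take $k$ from Proposition~\ref{prop:bounded} and $T$ from
Proposition~\ref{prop:select}. Each word in $\dom(\phi)$ is the input of a
minimal model, which is $k$-bounded, so $\dom(\phi)\subseteq\dom(T)$. The other
inclusion follows from $\semo T\subseteq\semo\phi$.
\end{proof}

\begin{corollary}[\cite{DFL18}]
The domain of an \LT-sentence is effectively regular. Satisfiability and
equivalence of \LT-sentences over o-graphs are decidable. If the relation on
words defined by an \LT-sentence is a function, then that function is regular.
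\end{corollary}

\begin{proof}
The domain of $T$ is defined by an MSO sentence, so it is effectively regular
and can be tested for emptiness. Two sentences $\phi_1,\phi_2$ are equivalent
iff $\neg(\phi_1\leftrightarrow\phi_2)$ is unsatisfiable. A function equals any
function that is contained in it and has the same domain.
\end{proof}

\section{Boundedness and synthesis: proofs}\label{sec:proofs}

\paragraph{Colours and twins}
Fix an \LT-sentence $\phi$ and a model $G$ of $\phi$ with input $u$. Call a
subformula of $\phi$ \emph{unary} if it has at most one free variable. The
predicates $\{\alpha\}$ are atomic, so we do not look for subformulas inside
them. Let $s$ be the number of unary subformulas, and let $C=2^s$. The
\emph{colour} of an output position $b$ is the set of unary subformulas that
hold in $G$ at $b$. There are at most $C$ colours.

Let $A$ consist of the formula $x=y$ and of the formulas $\alpha(x,y)$ and
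$\alpha(y,x)$, for each binary predicate $\{\alpha\}$ in $\phi$. For an element
$a$ of $G$, two output positions $b,b'$ are \emph{$a$-twins} if they have the
same colour and
\[
u\models\alpha(o(b),o(a))\iff u\models\alpha(o(b'),o(a))
\qquad\text{for all }\alpha\in A.
\]
This is an equivalence relation. Colours and twins always refer to $G$.

\paragraph{Rearranging a factor}
Write the output of $G$ as $XYZ$. Let $H$ be the o-graph with input $u$ and
output $XY'Z$, where $Y'$ is obtained from $Y$ by deleting and reordering
positions. For an element $a$ of $H$ and an output position $b$ of $G$, call
the pair $(a,b)$ \emph{broken} if $b$ was deleted, or if $a$ and $b$ are output
positions that occur in opposite orders in $G$ and $H$. In either case $b$
belongs to $Y$.

\begin{lemma}\label{lem:rearrange}
Suppose that, for every broken pair $(a,b)$, both $X$ and $Z$ contain an
$a$-twin of $b$. Then $H\models\phi$.
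\end{lemma}

\begin{proof}
We show by induction that each unary subformula has the same truth value in $G$
and $H$, at every element $a$ of $H$. This suffices, since $\phi$ is unary.
Unary atoms are preserved because the input, labels and origins are unchanged,
and Boolean connectives are immediate. Up to exchanging the variables, the
remaining case is $\exists y\,\psi(x,y)$.

As there are only two variables, $\psi$ is a Boolean combination of smaller
unary subformulas and of atoms containing both $x$ and $y$. If $b$ is an input
position or $b=a$, these atoms have the same values at $(a,b)$ in both graphs,
and by induction so does $\psi$.

Now let $b\ne a$ be an output position of one of the two graphs. Its
\emph{role} in that graph consists of its class of $a$-twins and the truth
value of $b\le_\out a$. \emph{The role determines the value of $\psi(a,b)$, in
the same way in both graphs.} Indeed, by induction, the smaller unary
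subformulas have the same values at $a$ in both graphs, and their values at $b$
are given by its colour. For an atom containing both variables there are three
cases. If both arguments are input positions, they are $o(a)$ and $o(b)$, and
the class of twins decides the atom. If both are output positions, they are $a$
and $b$, and their order decides it. Otherwise the atom is false.

It remains to see that the same roles occur in $G$ and $H$. Consider the role
of $b$ in one of the graphs. If $(a,b)$ is not broken, then $b$ has this role
in the other graph too. If it is broken, then $b$ lies between $X$ and $Z$, and
there are two cases.
\begin{itemize}
\item If $b\le_\out a$, then $a$ is an output position outside $X$. An $a$-twin
of $b$ in $X$ has the required role in both graphs.
\item Otherwise $a$ is not in $Z$. An $a$-twin of $b$ in $Z$ has the required
role in both graphs.\qedhere
\end{itemize}
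\end{proof}

\paragraph{Minimal models are bounded}
We apply the lemma twice, once to delete a position and once to exchange two
blocks.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Take $h$ and $M$ from (B) for the set $A$. Put $N=2C|M|$ and $k=4N$; these
numbers depend only on $\phi$. Suppose that $G$ is minimal.

\emph{Origins.} Output positions with the same origin and colour are $a$-twins
for every $a$. If there were three of them, Lemma~\ref{lem:rearrange} would let
us delete the middle one, taking $Y$ to be that position. This would contradict
minimality. So at most $2C\le k$ output positions share an origin.

\emph{Crossings.} Fix the cut after $p$, which splits $u$ into two factors. For
an output position $b$, let $w_b$ be the factor containing $o(b)$, with $o(b)$
marked $x$. The \emph{type} of $b$ consists of its side, its colour and
$h(w_b)$. There are at most $N$ types. Moreover,
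\begin{itemize}
\item[$(*)$] output positions $b,b'$ of the same type are $a$-twins for every
$a$ on the other side of the cut.
\end{itemize}
Indeed, the marked word for $(o(b'),o(a))$ is obtained from the one for
$(o(b),o(a))$ by replacing $w_b$ with $w_{b'}$. This does not change its image
under $h$.

Split the output into \emph{blocks}, the maximal factors that lie on one side.
The steps that cross the cut are exactly those between consecutive blocks. Call
a block \emph{pinned} if it contains the first or the last output position of
some type. At most $2N$ blocks are pinned, including the first and the last
block. We claim that no two adjacent blocks are both unpinned. It follows that
there are at most $4N=k$ blocks, and hence at most $k$ crossings.

Suppose that $B_2B_3$ are adjacent unpinned blocks. They have neighbours $B_1$
and $B_4$. Let $H$ result from the replacement
\[
B_1\,B_2\,B_3\,B_4\quad\longmapsto\quad B_1\,B_3\,B_2\,B_4 .
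\]
We apply Lemma~\ref{lem:rearrange} with $Y=B_2B_3$ and $Y'=B_3B_2$. In a broken
pair $(a,b)$, the two positions are on opposite sides. As $B_2$ and $B_3$ are
unpinned, the first position of the type of $b$ is in $X$, and the last is in
$Z$. By $(*)$, both are $a$-twins of $b$. Hence $H\models\phi$.

The output of $H$ has the same length as that of $G$. To compare their travel,
let $f_i$ and $\ell_i$ be the first and last positions of $B_i$. Only three
steps change:
\[
(\ell_1,f_2),\ (\ell_2,f_3),\ (\ell_3,f_4)
\qquad\text{become}\qquad
(\ell_1,f_3),\ (\ell_3,f_2),\ (\ell_2,f_4).
\]
Let $\delta(b)=|o(b)-p-\frac12|$ be the distance from $o(b)$ to the cut. A step
$(b,b')$ costs exactly $\delta(b)+\delta(b')$ if it crosses the cut, and
strictly less otherwise. The two triples of steps have the same six endpoints,
counted with multiplicity. All three old steps cross the cut, whereas
$(\ell_1,f_3)$ does not. So $H$ has smaller travel than $G$, contradicting
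minimality.
\end{proof}

\paragraph{Selecting a bounded model}
It remains to write a bounded walk on the input, and to choose one such walk in
MSO.

\begin{proof}[Proof of Proposition~\ref{prop:select}]
Let $K=3k+3$ and $[K]=\{1,\dots,K\}$. A \emph{table} is a partial map from
$[K]$ to $(\Gamma\cup\{\leftarrow,\rightarrow\})\times[K]$. There are finitely
many tables. A \emph{program} $P$ on $u$ assigns a table $P_p$ to each input
position $p$.

A \emph{configuration} is a pair $(p,i)$ of an input position and an index in
$[K]$. If $P_p(i)=(d,j)$, then its \emph{action} is $d$. Its successor is then
$(p,j)$, $(p-1,j)$ or $(p+1,j)$, according as $d$ is a letter, $\leftarrow$ or
$\rightarrow$, provided that this position exists. In all other cases it has no
successor. The \emph{run} of $P$ is the maximal path from $(1,1)$. A finite run
repeats no configuration, and defines an o-graph $G_P$ with input $u$: the
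output positions are the configurations $(p,i)$ of the run whose action is a
letter, in the order of the run, each with that letter as label and $p$ as
origin.

\emph{Every $k$-bounded o-graph is of the form $G_P$.} Let its output be
$b_1\cdots b_m$. Start a head at position $1$. For $t=1,\dots,m$, move it
straight to $o(b_t)$, one position at a time, and print the label of $b_t$.
Count a visit at the start and after each move or print. Each cut is traversed
at most $k+1$ times, allowing for the initial trip to $o(b_1)$. So each
position receives at most $1+k+2(k+1)=K$ visits. Name the $i$th visit to $p$ by
$(p,i)$. Let $P_p(i)$ be the action taken at that visit, together with the
index of the next visit of the walk. Leave the entry for the final visit, and
all unused entries, undefined. The run of $P$ is then the given walk.

\emph{The graph $G_P$ is MSO-definable from $u$ and $P$.} Represent $P$ by a
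partition of the input positions, with one set variable for each table. The
successor relation on configurations is first-order definable. A set of
configurations is a $K$-tuple of sets of positions, so reachability is
MSO-definable, in the usual way, through sets closed under successor. The run
is finite iff it reaches a configuration with no successor. In that case the
output positions of $G_P$ and their labels are defined by reachability from
$(1,1)$ and by the tables, and their order is reachability.

Substitute these definitions into $\phi$. Each first-order quantifier splits
into $K+1$ cases, one for the input and one for each index, and each set
variable becomes $K+1$ set variables. The function $o$ forgets the index. We
obtain an MSO formula $\Good(P)$ over $u$ which says that $P$ is a program with
a finite run and $G_P\models\phi$.

\emph{The transducer.} Order the tables arbitrarily, and compare programs at
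the first position where they differ. This order $\le_{\mathrm{lex}}$ is
first-order definable. Put
\[
\Least(P)\ \equiv\ \Good(P)\wedge
\forall P'\,\bigl(\Good(P')\to P\le_{\mathrm{lex}}P'\bigr).
\]
The transducer $T$ has $K$ copies and domain sentence $\exists P\,\Good(P)$. For
each formula $\chi$ that defines the output positions, labels or order of
$G_P$, it uses $\exists P\,(\Least(P)\wedge\chi)$. On an input in its domain,
exactly one program $P$ satisfies $\Least$, and $T$ produces the model $G_P$ of
$\phi$. Every $k$-bounded model of $\phi$ comes from a program satisfying
$\Good$, so its input is in the domain.
\end{proof}

This completes the proof of Theorem~\ref{thm:synth}.

\paragraph{Comparison with~\cite{DFL18}}
The original proof makes the specification non-erasing, puts it in Scott normal
form, and translates it into constraints. It abstracts o-graphs by sequences of
profiles, defines validity, consistency and maximality for these sequences, and
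proves the abstraction complete, sound and regular. A profile sequence retains
only part of the output order. One must therefore show that this part is
acyclic and that its linearisations are models, and then apply a theorem of
Courcelle on MSO-definable topological sorting.

Here a program records the entire output order, so nothing has to be
reconstructed. Its correctness is tested by $\phi$ itself, so soundness holds
by definition. What needs an argument is the existence of a correct program,
and Lemma~\ref{lem:rearrange} and the exchange supply it. Our colours carry the
same kind of information as the predicates of a Scott normal form, but they
serve only to bound $k$, and the transducer does not use them.

\section{Extensions of \LT}\label{sec:ext}

This section is not needed for Theorem~\ref{thm:synth}.
Proposition~\ref{prop:select} applies to all of \MSOo, so for a larger fragment
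it is enough to bound the minimal models.

\paragraph{Existential quantifiers and single-origin predicates}
For an input position $p$, let $v_{|p}$ be the word spelled by the output
positions of origin $p$. For a regular language $L\subseteq\Gamma^*$, the
predicate $L(p)$ says that $v_{|p}\in L$. A sentence of \ELTso{} has the form
$\exists S_1\cdots\exists S_n\,\phi$, where the $S_i$ are sets of input and
output positions, and $\phi$ is an \LT-formula that may also use the $S_i$ and
the predicates $L$, including inside its MSO predicates~\cite{DFL18}. This is a
fragment of \MSOo.

\begin{proposition}[\cite{DFL18}]
Theorem~\ref{thm:synth} holds for \ELTso.
\end{proposition}

\begin{proof}
Take a minimal model and witnessing sets $S_i$. Add membership in the $S_i$ to
the labels, and add the truth values of the predicates $L$ of $\phi$ to the
input labels. Then $\phi$ becomes an \LT-sentence over larger alphabets, for
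which we define colours and types. Lemma~\ref{lem:rearrange} yields a model of
the original sentence whenever the rearrangement preserves the predicates $L$.
The exchange of two blocks changes no word $v_{|p}$, so the bound on crossings
stands.

For origins, let $g\colon\Gamma^*\to M'$ be a morphism to a finite monoid that
recognises all the languages $L$ of $\phi$. Among the output positions of
origin $p$, pin the first and the last of each colour. Suppose that $v_{|p}$
has a factor of $|M'|$ unpinned positions. Two of its $|M'|+1$ prefixes have
the same image under $g$, so a nonempty factor of it can be deleted without
changing $g(v_{|p})$. Let $Y$ be the shortest factor of the whole output that
contains the deleted positions. It contains no pinned position, so each deleted
position shares its origin and colour with a position in $X$ and one in $Z$.
Lemma~\ref{lem:rearrange} gives a shorter model, a contradiction. Thus each of
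the at most $2C$ pinned positions is followed in $v_{|p}$ by fewer than $|M'|$
consecutive unpinned ones. As the first position is pinned,
$|v_{|p}|\le2C|M'|$.
\end{proof}

\paragraph{Counting quantifiers}
The quantifier $\exists^{\ge n}$ asks for at least $n$ witnesses. It is
expressible in \MSOo.

\begin{proposition}
Theorem~\ref{thm:synth} holds for \LT{} extended with the quantifiers
$\exists^{\ge n}$.
\end{proposition}

\begin{proof}
Let $c\ge1$ bound the thresholds in $\phi$. In Lemma~\ref{lem:rearrange},
require $c$ twins in each of $X$ and $Z$, and consider one role. If some
position with this role, in either graph, forms a broken pair with $a$, then at
least $c$ positions have the role in both graphs. Otherwise the same positions
have it in both. So the numbers of witnesses in $G$ and $H$ are equal or both
at least $c$, and the induction goes through.

In Proposition~\ref{prop:bounded}, delete the middle one of $2c+1$ positions
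with the same origin and colour. Pin the blocks that contain one of the first
$c$ or last $c$ positions of some type. The same proof then gives $k=4cN$.
\end{proof}

\paragraph{Trees as inputs}
Trees are suggested in~\cite{DFL18} as a direction for further work. Fix $r$,
and let inputs be finite ordered $\Sigma$-labelled trees in which each node has
at most $r$ children. Outputs are still words, and origins are nodes. The MSO
formulas in predicates and in transducers now use the labels and the $i$th
child relations.

\begin{proposition}
Theorem~\ref{thm:synth} holds for such inputs, with $T$ a tree-to-word
MSO-transducer.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rearrange} does not use the shape of the input. In
Proposition~\ref{prop:bounded}, let cuts be edges, let cost be distance in the
tree, and let $\delta$ be the distance to the midpoint of the cut edge. As
before, a step $(b,b')$ costs at most $\delta(b)+\delta(b')$, with equality iff
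it crosses the cut.

In place of (B), we use the translation of MSO into tree automata~\cite{TW68}:
one can compute a deterministic bottom-up automaton, with state set $Q$, whose
root state on a tree marked with $x$ and $y$ determines all formulas of $A$.
With $o(b)$ marked $x$, replace $h(w_b)$ by the state reached on the subtree
below the edge if $o(b)$ lies there, and otherwise by the map $Q\to Q$ induced
by the context above the edge. Then $(*)$ holds, there are at most
$N=2C|Q|^{|Q|}$ types, and the rest of the proof is unchanged.

In Proposition~\ref{prop:select}, start at the root and allow moves to the
parent and to the $i$th child. A node meets at most $r+1$ edges, so
$K=1+k+(r+1)(k+1)$ suffices. Compare programs lexicographically along the
preorder traversal of the tree, which is MSO-definable.
\end{proof}

\section{Summary and Discussion}

Regular synthesis for \LT{} follows from one property of its models: a shortest
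output of least travel can be printed with boundedly many visits to each input
position. The proof also shows where the restrictions of the logic are used.
With two variables, a witness is compared with just one other element, so a
twin can replace it. Without the output successor, a formula cannot see the
three steps that the exchange alters. Adding that successor does make
satisfiability undecidable~\cite{DFL18}.

Like the original construction, ours is non-elementary, because it translates
the MSO predicates into automata. We have not reproved the results
of~\cite{DFL18} that are separate from synthesis. These include the
\LT-definability of all regular functions, and the \textsc{ExpSpace} bound for
satisfiability when the predicates are given by automata.

Tree-shaped outputs and infinite words are natural next cases. The argument
does not apply to them as it stands, since it needs the output to be a single
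walk of finite length.

\end{document}
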